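\documentclass[reprint,onecolumn,amsmath,amssymb,aps]{revtex4-2}

\begin{document}
\title{Exact stability thresholds of the Gross-Pitaevskii equation in an infinite square well with a $\delta$-function barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bogoliubov equations for a condensate in an infinite square well divided by a $\delta$-function barrier are reduced to an explicit $2\times2$ determinant. From it we determine the linear stability of the lowest antisymmetric state for every barrier strength and every interaction strength. With repulsion the state is stable exactly up to its symmetry-breaking bifurcation, which we give in closed form. With attraction it is stable exactly when the barrier reaches an explicit threshold, and otherwise has one quartet of complex frequencies. This threshold is bounded and tends to zero at strong attraction, so that for any barrier the state is stable when the attraction is strong enough. We also prove that the repulsive asymmetric state, previously reported to be stable, has a window of oscillatory instability for all sufficiently strong barriers.
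\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate in a double well is a standard setting for self-trapping and spontaneous symmetry breaking \cite{Milb,Albiez,KKP}. A particularly simple double well is the box-$\delta$ potential, an infinite square well with a repulsive $\delta$-function at its center. Ragan, Sakhel, and Mullin \cite{RSM} expressed the symmetric, antisymmetric, and asymmetric solutions of the Gross-Pitaevskii equation (GPE) for this potential in Jacobi functions, extending the results of Ref.~\cite{CCR} for the plain box. They located the bifurcations and tested stability numerically. Here we treat these questions analytically for the states with one node.

In the units of Ref.~\cite{RSM} the box is $|x|<1$, the barrier strength is $\gamma>0$, and the interaction parameter is $\eta N$. Let $\sigma=\mathrm{sgn}\,\eta$, and multiply the normalized real wave function by $(|\eta N|/2)^{1/2}$ to get $\phi$. Then
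\begin{equation}
-\phi_{xx}+\gamma\delta(x)\phi+2\sigma\phi^{3}=\mu\phi,\qquad\phi(\pm1)=0,\qquad\eta N=2\sigma\int_{-1}^{1}\phi^{2}dx.\label{GPE}
\end{equation}
For a perturbation $ue^{-i\lambda T}+v^{*}e^{i\lambda^{*}T}$, with $T$ the time, the combinations $s=u+v$ and $t=u-v$ obey the Bogoliubov equations
\begin{equation}
L_{3}s=\lambda t,\qquad L_{1}t=\lambda s,\qquad L_{j}=-\frac{d^{2}}{dx^{2}}+\gamma\delta(x)-\mu+2j\sigma\phi^{2}.\label{BdG}
\end{equation}
As in Ref.~\cite{RSM}, a state is called \emph{stable} if every frequency $\lambda$ is real. The \emph{norm} of a real mode is $\int st=\int(u^{2}-v^{2})$. An oscillatory instability is a quartet $\pm\lambda,\pm\lambda^{*}$ with $\lambda^{2}$ not real.

Shamriz, Dror, and Malomed \cite{SDM} found numerically that the attractive antisymmetric state has an oscillatory instability. They estimated that it sets in at an interaction growing like $\gamma$. The computations of Ref.~\cite{RSM} indicate instead that it disappears near $\gamma=5.94$. That paper also finds that the repulsive antisymmetric state loses stability at its bifurcation, and concludes that the asymmetric states are stable. For smooth double wells there are related numerical studies \cite{IDN,Wang}, including observations of oscillatory instability of repulsive asymmetric states \cite{Wang}. The two-mode theorems of Ref.~\cite{FS} concern the semiclassical limit.

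The local solutions of Eq.~(\ref{BdG}) that we use are known. They were given by Takahashi \cite{Tak} for piecewise constant potentials, and are the squared eigenfunctions with which Refs.~\cite{BDN,DU} settle the stability of elliptic waves without a barrier. Counting modes by the sign of their norm, and reading this sign from the slope of an eigenvalue curve, are also established methods \cite{KKS,KM}. What we add is the solution of the stability problem with the barrier present. The results are the necessary and sufficient conditions (\ref{RepCrit}) and (\ref{AttCrit}) for the antisymmetric state, the law (\ref{Asym}) for its recovery of stability, and the instability (\ref{Window}) of the asymmetric state.

\section{Solution of the Bogoliubov equations}

\subsection{General stationary states}

Let $y=1-|x|$ be the distance from the nearer wall. A prime will mean $d/dy$ and a dot $d/d\lambda$. In each half of the box
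\begin{equation}
\phi'^{2}+\mu\phi^{2}-\sigma\phi^{4}=a^{2},\label{First}
\end{equation}
where $a$ is the slope at the wall. For a given $\lambda$ define
\begin{equation}
\rho^{2}=\lambda^{2}+4\sigma a^{2},\qquad w^{2}=\mu+\rho,
\end{equation}
\begin{equation}
P=\rho+2\sigma\phi^{2},\qquad Q=\lambda^{2}+4\sigma w^{2}\phi^{2}=P^{2}-4\sigma\phi'^{2},\qquad\Phi(y)=w\lambda\int_{0}^{y}\frac{P}{Q}\,dy.\label{PQ}
\end{equation}
Then $t=\sqrt{Q}\,e^{-i\Phi}$, $s=it'/w$ solves Eq.~(\ref{BdG}) away from the barrier (see Appendix A). Combining $w$ and $-w$ gives a solution that vanishes at the wall:
\begin{equation}
F_{\rho}=(s,t)=\left(-\frac{(\sqrt{Q}\cos\Phi)'}{w^{2}},\ \frac{\sqrt{Q}\sin\Phi}{w}\right),\qquad F_{\rho}'(0)=(\lambda,\rho).\label{Frho}
\end{equation}
Here $\sqrt{Q}=\lambda$ at $y=0$. Values of $\lambda$ for which $w$ or $Q$ vanishes are covered by analytic continuation.

The two signs of $\rho$ give the columns of a matrix $F$. The matrix
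\begin{equation}
W(\lambda)=F'(1)F(1)^{-1}
\end{equation}
maps the values of $(s,t)$ at the barrier to their derivatives there. It is symmetric and meromorphic in $\lambda$. Its poles are the frequencies of the half well with a hard wall in place of the barrier. Away from the poles, the matching conditions at $x=0$ give the exact spectrum of any real stationary state:
\begin{equation}
\det(\gamma+W_{L}+W_{R})=0,\label{Sec}
\end{equation}
where $L$ and $R$ label the two halves. If $(s,t)$ is the solution with values $X$ at $y=1$, Green's identity gives
\begin{equation}
X\cdot\dot{W}X=-2\int_{0}^{1}st\,dy.\label{Green}
\end{equation}

\subsection{The antisymmetric state\label{sec:anti}}

The lowest antisymmetric state vanishes at $y=0$ and $y=1$ and can be taken positive in between. Let $K(m)$ and $E(m)$ be the complete elliptic integrals, $k=2K$, and $n=\int_{0}^{1}\phi^{2}dy=|\eta N|/4$. Then \cite{CCR,RSM}
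\begin{align}
\sigma=+1:\quad & \phi=k\sqrt{m}\,\mathrm{sn}(ky|m), & \mu & =k^{2}(1+m), & a^{2} & =k^{4}m, & n & =4K(K-E),\label{Rep}\\
\sigma=-1:\quad & \phi=k\sqrt{m}\,\mathrm{cn}(ky-K|m), & \mu & =k^{2}(1-2m), & a^{2} & =k^{4}m(1-m), & n & =4K[E-(1-m)K].\label{Att}
\end{align}
In both cases $n$ increases from $0$ to $\infty$ on $0<m<1$, and $n<k^{2}m=\max\phi^{2}$.

Set $p(\rho)=\Phi(1)$ and $C(\rho)=w\cot p(\rho)$. Since $\phi(1)=0$,
\begin{equation}
F_{\rho}(1)=\frac{\sin p}{w}\,(\rho,\lambda),\qquad F_{\rho}'(1)=\cos p\,(\lambda,\rho),\label{End}
\end{equation}
and therefore
\begin{equation}
W=\begin{pmatrix}f & D\\
D & \rho^{2}f/\lambda^{2}
\end{pmatrix},\qquad f=\frac{\lambda}{2\rho}\left[C(\rho)-C(-\rho)\right],\qquad D=\frac{C(\rho)+C(-\rho)}{2}.\label{W}
\end{equation}
The function $f$ is even in $\lambda$ and $D$ is odd. Thus for imaginary $\lambda$, $f$ is real and $D$ is imaginary.

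The odd modes vanish at the barrier. The even modes satisfy $(s,t)'+h(s,t)=0$ at $y=1$, where $h=\gamma/2$. Away from the poles their frequencies are the roots of
\begin{equation}
\det(W+h)=h^{2}+h\left(1+\frac{\rho^{2}}{\lambda^{2}}\right)f-C(\rho)C(-\rho)=0.\label{Even}
\end{equation}

The phase $p$ has an algebraic derivative (Appendix A):
\begin{equation}
\frac{dp}{dw}=\frac{\rho+2\sigma n}{\lambda},\qquad\dot{p}=\frac{\rho+2\sigma n}{2w\rho}.\label{dp}
\end{equation}
As $\lambda\to0^{+}$ the integral for $p$ concentrates at the two ends. Scaling the distance from each end by $\lambda$ gives
\begin{equation}
p\to\int_{-\infty}^{\infty}\frac{w\rho\,d\xi}{1+w^{2}\rho^{2}\xi^{2}}=\pm\pi.\label{p0}
\end{equation}
Hence $C(\rho)=2\rho(\mu+\rho)/[\lambda(\rho+2\sigma n)]+O(\lambda)$, and
\begin{equation}
f(0)=\frac{2a^{2}-\mu n}{a^{2}-\sigma n^{2}}>0.\label{f0}
\end{equation}
For attraction the sign follows from $a^{2}>\mu n$, which comes from integrating Eq.~(\ref{First}). For repulsion $n<\sqrt{m}\,a$ and $2a^{2}-\mu n=k^{4}U/K$, where
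\begin{equation}
U=(1+m)E-(1-m)K,\qquad U(0)=0,\qquad dU/dm=3E/2>0.\label{U}
\end{equation}

\subsection{A test for stability\label{sec:test}}

Appendix B establishes the following facts about the antisymmetric state.
\begin{enumerate}
\item[(a)] The odd frequencies are real, and odd modes with $\lambda>0$ have positive norm. Every pole of $W$ at $\lambda>0$ is simple, with a positive semidefinite residue. Between poles, $f$ is a strictly decreasing function of real $\lambda^{2}$.
\item[(b)] If some even mode with $\lambda>0$ has norm $\le0$, all even frequencies are real. There is never more than one quartet, and there is none if a nonzero frequency is purely imaginary.
\item[(c)] For attraction, if all even modes with $\lambda>0$ have positive norm, the state is unstable.
\end{enumerate}
By (a) and Eq.~(\ref{f0}), $f>0$ for $\lambda^{2}\le0$.

For real $\lambda$ let $\omega(\lambda)$ be the smaller eigenvalue of $W$. Suppose that $W$ has no pole in $(0,\lambda_{*}]$, that $\omega<-h$ for small $\lambda$, and that $\omega(\lambda_{*})\ge-h$. At the first point where $\omega=-h$, an analytic eigenvalue branch of $W$ reaches $-h$ from below. Its slope is nonnegative, so by Eq.~(\ref{Green}) the corresponding even mode has norm $\le0$. By (a) and (b) the state is then stable. We call this the \emph{crossing test}.

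\section{Repulsive interactions}

\subsection{Bifurcation}

Consider for the moment the antisymmetric state with $2j-1$ nodes, which has $k=2jK$. Let $\phi(y;a)$ be the solution with slope $a$ at the wall and fixed $\mu$. The distance between its nodes is $\ell=2K\sqrt{(1+m)/\mu}$, and $a=\mu\sqrt{m}/(1+m)$. Therefore
\begin{equation}
\frac{d\ln\ell}{d\ln a}=\frac{U}{(1-m)^{2}K}.
\end{equation}
The function $s=\partial_{a}\phi$ solves $L_{3}s=0$ and vanishes at the wall. Differentiate $\phi(j\ell;a)=0$ and $\phi'(j\ell;a)=(-1)^{j}a$, and then set $j\ell=1$. This gives
\begin{equation}
s(1)=-(-1)^{j}\frac{d\ln\ell}{d\ln a}\neq0,\qquad s'(1)=(-1)^{j}.\label{dphi}
\end{equation}
The Jacobian of the two matching conditions for Eq.~(\ref{GPE}) is proportional to $s(1)[s'(1)+hs(1)]$. It vanishes only at
\begin{equation}
\gamma=\gamma_{b}(m)\equiv\frac{2(1-m)^{2}K}{(1+m)E-(1-m)K},\qquad\eta N=16j^{2}K(K-E).\label{gb}
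\end{equation}
By Eq.~(\ref{U}) and $dK/dm\le K/[2(1-m)]$, the function $\gamma_{b}$ decreases strictly from $\infty$ to $0$. So for each $\gamma$ the Jacobian changes sign exactly once along the branch, and asymmetric states bifurcate there. The critical interaction for the $j$th state is exactly $j^{2}$ times that for the first.

For example, with $j=1$ and $m=0.11$ the series for $K$ and $E$ give $\gamma\approx10.0$ and $\eta N\approx2.33$. Ref.~\cite{RSM} found $2.34$ at $\gamma=10$.

\subsection{Dynamical stability\label{sec:rep}}

We return to $j=1$. The small-$\lambda$ form of $C$, inserted in Eq.~(\ref{Even}), gives
\begin{equation}
\lim_{\lambda\to0}\lambda^{2}\det(W+h)=4a^{2}f(0)\left[h-\frac{\mu^{2}-4a^{2}}{2a^{2}-\mu n}\right]=2a^{2}f(0)(\gamma-\gamma_{b}).\label{Lim}
\end{equation}

Suppose $\gamma>\gamma_{b}$. At $\lambda^{2}=-4a^{2}$ we have $\rho=0$ and $\det(W+h)=h(f+h)-D^{2}>0$. Thus $\lambda^{2}\det(W+h)$ changes sign on $-4a^{2}<\lambda^{2}<0$, where it has no pole. There is an imaginary frequency, and by (b) there is no quartet.

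Suppose $\gamma<\gamma_{b}$. Then Eq.~(\ref{Lim}) gives $\omega<-h$ for small $\lambda$. Take $\rho\ge2a$ and $w_{\pm}=\sqrt{\mu\pm\rho}$, and write $p(\pm\rho)=\pm\pi+\theta_{\pm}$. By Eqs.~(\ref{dp}) and (\ref{p0}),
\begin{equation}
\theta_{\pm}(0)=0,\qquad\dot{\theta}_{\pm}=\frac{\rho\pm2n}{2\rho w_{\pm}}>0\label{theta}
\end{equation}
as long as $\rho<\mu$. The inequality $\dot{\theta}_{-}>\dot{\theta}_{+}$ is equivalent to $\rho^{2}+4n^{2}>4\mu n$. It holds because
\begin{equation}
a^{2}+n^{2}-\mu n=(k^{2}-n)(k^{2}m-n)>0.
\end{equation}
At $\rho=\mu$ we have $w_{-}=0$, so $p(-\rho)=0$ and $\theta_{-}=\pi$. There is therefore an earlier point $\lambda_{*}$ with $\theta_{+}<\theta_{-}=\pi/2$, and $W$ has no pole in $(0,\lambda_{*}]$. At $\lambda_{*}$ we have $C(\rho)>0=C(-\rho)$, so $f>0$ and $\det W=0$. Hence $\omega(\lambda_{*})=0$, and the crossing test gives stability.

The frequencies are zeros of an entire function that depends continuously on $\gamma$. A nonreal one at $\gamma=\gamma_{b}$ would persist for smaller $\gamma$, so none exists. We have proved that
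\begin{equation}
\text{the repulsive antisymmetric state is stable if and only if }\gamma\le\gamma_{b}(m),\label{RepCrit}
\end{equation}
and that it never has an oscillatory instability.

\section{Attractive interactions}

\subsection{Poles of $W$}

Now $\rho^{2}=\lambda^{2}-4a^{2}$. For $0<\lambda<2a$ the diagonal elements of $W$ have a negative ratio. A nonzero semidefinite residue is then impossible, so by (a) there are no poles in this range.

For real $\rho$ of either sign put $\lambda=(\rho^{2}+4a^{2})^{1/2}$. We have $Q=P^{2}+4\phi'^{2}>0$ for $\rho<2\max\phi^{2}$. This range contains the point $w=0$, where $p=0$. So Eq.~(\ref{dp}) gives
\begin{equation}
p=\int_{0}^{w}\frac{\xi^{2}-\mu-2n}{\sqrt{(\xi^{2}-\mu)^{2}+4a^{2}}}\,d\xi,\label{pAtt}
\end{equation}
which extends analytically to all real $\rho$. The ratio $r=p/w$ is real whether $w$ is real or imaginary. For $w=i\nu$ we have $C=\nu\coth(\nu r)$, so $C$ has the sign of $r$ when $w^{2}\le0$.

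As $\xi^{2}$ runs over the real line, the integrand in Eq.~(\ref{pAtt}) changes sign once and tends to $\pm1$. It follows that $r$ has exactly one real zero $\rho_{1}$, with $r<0$ below it and $r>0$ above it. We need three more properties.

First, if $0<\rho\le\mu$, then
\begin{equation}
p(\rho)-p(-\rho)=\int_{-\rho}^{\rho}\frac{(q-2n)\,dq}{2\sqrt{(q^{2}+4a^{2})(\mu+q)}}<0.\label{Order}
\end{equation}
Second, Eq.~(\ref{PQ}) gives $r(0)=-2\lambda\int_{0}^{1}\phi^{2}Q^{-1}dy<0$. Together with Eq.~(\ref{Order}) at $\rho=\mu$, this shows that
\begin{equation}
\rho_{1}>\max(\mu,0).\label{rho1}
\end{equation}
Third, $p>-\pi$ for real $w>0$. Indeed $p$ decreases only while $\rho\le2n$. If it reached $-\pi$ there, $F_{\rho}$ would be an odd mode, with norm $\lambda(\rho-2n)/2w^{2}\le0$ by Eq.~(\ref{Norm}). This contradicts (a).

So $C$ is finite for $\rho<\rho_{1}$ and tends to $-\infty$ as $\rho\uparrow\rho_{1}$. The first positive pole of $W$ is at
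\begin{equation}
\lambda_{1}=(\rho_{1}^{2}+4a^{2})^{1/2}.
\end{equation}

\subsection{Dynamical stability}

The element $W_{tt}=(1-4a^{2}/\lambda^{2})f$ tends to $-\infty$ as $\lambda\to0$, and $f\to-\infty$ as $\lambda\uparrow\lambda_{1}$. Thus $\omega$ attains a maximum on $(0,\lambda_{1})$. Define
\begin{equation}
\gamma_{c}(m)=-2\max\omega=2\min_{0<\lambda<\lambda_{1}}\left[\sqrt{\frac{4a^{4}f^{2}}{\lambda^{4}}+D^{2}}-\left(1-\frac{2a^{2}}{\lambda^{2}}\right)f\right].\label{gc}
\end{equation}
If $\gamma\ge\gamma_{c}$, the crossing test gives stability. Now suppose $\gamma<\gamma_{c}$. We show that every even mode with $\lambda>0$ has positive norm.

For $\lambda>2a$ take $\rho>0$ and $\beta=\lambda/\rho>1$, and change basis with $S=\left(\begin{smallmatrix}1 & 1\\ \beta & -\beta\end{smallmatrix}\right)$:
\begin{equation}
M=S^{T}(W+h)S=2\begin{pmatrix}G_{+} & 0\\
0 & G_{-}
\end{pmatrix}+h\begin{pmatrix}1+\beta^{2} & 1-\beta^{2}\\
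1-\beta^{2} & 1+\beta^{2}
\end{pmatrix},\qquad G_{\pm}=\pm\beta C(\pm\rho).\label{M}
\end{equation}
Note that $G_{+}+G_{-}=2f$.

\subsubsection{Frequencies below $\lambda_{1}$}

Here $\omega<-h$ by assumption. The larger eigenvalue of $W$ is nonnegative, as follows.

For $\lambda\le2a$ we have $W_{ss}W_{tt}\le0$, so one diagonal element is nonnegative. For $0<\rho<\rho_{1}$ it suffices that $G_{+}$ or $G_{-}$ be positive. If $\rho\ge\mu$, then $G_{-}>0$, because $r(-\rho)<0$ and $\mu-\rho\le0$. If $\rho<\mu$, then $-\pi<p(\rho)<p(-\rho)<0$. Either $p(-\rho)>-\pi/2$, which makes $G_{-}>0$, or $p(\rho)<-\pi/2$, which makes $G_{+}>0$.

Hence $\det(W+h)<0$, and there is no even mode with $0<\lambda<\lambda_{1}$.

\subsubsection{Frequencies at the poles}

For $\rho\ge\rho_{1}$, Eq.~(\ref{rho1}) shows that $C(-\rho)$ is finite and negative, so $G_{-}>0$. At a pole of $W$ we thus have $F_{\rho}(1)=0$. By Eq.~(\ref{End}), an even mode would require $(\lambda,\rho)$ to be parallel to $C(-\rho)(\lambda,-\rho)+h(-\rho,\lambda)$. The determinant of these two vectors is $h(\lambda^{2}+\rho^{2})-2\lambda\rho C(-\rho)>0$, so there is no such mode.

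\subsubsection{Other frequencies above $\lambda_{1}$}

Let $M\zeta=0$ with $\zeta=(\zeta_{+},\zeta_{-})\neq0$. The second matrix in Eq.~(\ref{M}) is positive definite and $G_{-}>0$, so $G_{+}<0$. The second row of $M\zeta=0$ gives $|\zeta_{-}|<|\zeta_{+}|$. Terms containing $\dot{S}$ drop out on a null vector, so Eq.~(\ref{Green}) gives
\begin{equation}
-2\int_{0}^{1}st\,dy=\zeta\cdot\dot{M}\zeta=2\dot{G}_{+}(\zeta_{+}^{2}-\zeta_{-}^{2})+4\dot{f}\zeta_{-}^{2}+2h\beta\dot{\beta}(\zeta_{+}-\zeta_{-})^{2}.
\end{equation}
Since $\dot{f}<0$ and $\dot{\beta}<0$, the norm is positive if $\dot{G}_{+}<0$.

Because $r>0$ and $C(\rho)<0$, $w$ must be real and $p>\pi/2$. The derivative $dp/dw=(\rho-2n)/\lambda$ is negative for $\rho<0$ and increasing for $\rho\ge0$. Therefore $dp/dw\ge p/w>\pi/2w$. Also $w^{2}<2\rho$ by Eq.~(\ref{rho1}), and $4a^{2}<\lambda^{2}$. Thus
\begin{equation}
\frac{d\ln|G_{+}|}{dw}=\frac{1}{w}+\frac{2}{|\sin2p|}\frac{dp}{dw}-\frac{8a^{2}w}{\rho\lambda^{2}}>\frac{1+\pi-4}{w}>0,
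\end{equation}
which gives $\dot{G}_{+}<0$.

\subsubsection{The stability criterion}

By (c), the state is unstable for $\gamma<\gamma_{c}$. No nonzero frequency is purely imaginary, since for $\lambda^{2}<0$ both diagonal elements of $W$ are positive and $D^{2}\le0$. We have proved that
\begin{equation}
\text{the attractive antisymmetric state is stable if and only if }\gamma\ge\gamma_{c}(m).\label{AttCrit}
\end{equation}
By (b), for $\gamma<\gamma_{c}$ the unstable frequencies form exactly one quartet.

\subsection{Weak and strong attraction}

For small $m$ take $\lambda=\pi^{2}$. This lies below $\lambda_{1}$, since $\lambda_{1}^{2}>\mu^{2}+4a^{2}=k^{4}$. As $m\to0$ the eigenvalues of $W$ tend to $w\cot w$ at $w^{2}=2\pi^{2}$ and at $w=0$. Both are positive, so $\gamma_{c}<0$ for weak attraction.

For strong attraction let $\epsilon=\sqrt{1-m}\to0$. The expansions of $K$ and $E$ give
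\begin{equation}
\epsilon=4e^{-k/2}[1+O(k\epsilon^{2})],\quad-\mu=k^{2}[1+O(\epsilon^{2})],\quad a=k^{2}\epsilon[1+O(\epsilon^{2})],\quad n=2k+O(k^{2}\epsilon^{2}).
\end{equation}
Put $\lambda=2a\sin\chi$, $\rho=2ia\cos\chi$, and $w=i\nu$, so that $\nu=k-\rho/2k+O(k\epsilon^{2})$. Equation~(\ref{dp}) becomes $dp/d\chi=(2n-\rho)/2\nu$. With Eq.~(\ref{p0}) it gives
\begin{equation}
p=\pm\pi+2\chi-\frac{i\lambda}{2k}\left(1-\frac{2}{k}\right)+O(k\epsilon^{2}).
\end{equation}
Here $C(-\rho)=C(\rho)^{*}$, so $f=\tan\chi\,\mathrm{Im}\,C$ and $D=\mathrm{Re}\,C$. Uniformly for $\pi/8\le\chi\le3\pi/8$ we get
\begin{align}
f & =\frac{k}{2}(1-\tan^{2}\chi)+O(k^{3}\epsilon^{2}),\label{fas}\\
D & =-D_{0}+O(k^{2}\epsilon|\chi-\pi/4|)+O(k^{3}\epsilon^{2}),\qquad D_{0}=\frac{a}{\sqrt{2}}\left(1-\frac{2}{k}\right).
\end{align}
The function $f$ vanishes at $\chi=\pi/4+O(k^{2}\epsilon^{2})$, and there $-\omega=|D|=D_{0}+O(k^{3}\epsilon^{2})$. This bounds the minimum in Eq.~(\ref{gc}) from above.

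For the lower bound, note that $-\omega\ge-f$ and $-\omega\ge(4a^{2}/\lambda^{2}-1)f$. Since $f$ decreases on all of $(0,\lambda_{1})$, Eq.~(\ref{fas}) forces the minimizing point to have $\chi=\pi/4+O(k\epsilon)$. At that point
\[
-\omega\ge|D|-|f|\,|1-2a^{2}/\lambda^{2}|=D_{0}+O(k^{3}\epsilon^{2}).
\]
So $\gamma_{c}=2D_{0}+O(k^{3}\epsilon^{2})$. In terms of $g=|\eta N|=4n$,
\begin{equation}
\gamma_{c}=\frac{\sqrt{2}}{16}\,g(g-16)\,e^{-g/16}\left[1+O(ge^{-g/16})\right],\qquad g\to\infty.\label{Asym}
\end{equation}

Both $W$ and $\lambda_{1}$ depend continuously on $m$, so $\gamma_{c}$ is upper semicontinuous. It is negative near $m=0$ and tends to zero from above as $m\to1$. It therefore has a finite positive maximum
\begin{equation}
\gamma_{*}=\max_{0<m<1}\gamma_{c}(m).
\end{equation}
\emph{For $\gamma\ge\gamma_{*}$ the state is stable at every attraction. For $0<\gamma<\gamma_{*}$ it is unstable on a nonempty bounded set of interactions that stays away from zero.}

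Thus the onset of instability does not go on growing like $\gamma$, as estimated in Ref.~\cite{SDM}. The value $5.94$ of Ref.~\cite{RSM} can be read as a numerical estimate of $\gamma_{*}$. For $\gamma=1$ that paper reports instability for $\eta N<-7.6$. This instability must end, and the leading term of Eq.~(\ref{Asym}) suggests that it does so near $\eta N=-110$.

\section{Asymmetric solutions}

We now take $\sigma=+1$ and a strong barrier, $\varepsilon=1/\gamma\ll1$. Let $\mu=\kappa^{2}$ lie in a compact part of $(\pi^{2},4\pi^{2})$.

\subsection{The stationary state}

The slopes $a_{L}$ and $a_{R}$ at the two walls satisfy
\begin{equation}
\phi(1;a_{L})=\phi(1;a_{R})=-\varepsilon\left[\phi'(1;a_{L})+\phi'(1;a_{R})\right].
\end{equation}
At $\varepsilon=0$ each slope is $0$ or $\pm a$, with $a$ as in Eq.~(\ref{Rep}). These roots are simple, by $\sin\kappa\neq0$ and Eq.~(\ref{dphi}). All solutions obey $2\phi^{2}\le\mu$ by the maximum principle, so their slopes are bounded uniformly in $\gamma$.

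The implicit function theorem then shows that for small $\varepsilon$ there are exactly nine real solutions, analytic in $\varepsilon$ and $\mu$. Apart from sign and reflection, just one of them is asymmetric. Its left half is the state (\ref{Rep}) up to $O(\varepsilon)$, and its right half is
\begin{equation}
\phi_{R}(y)=\varepsilon a\,\frac{\sin\kappa y}{\sin\kappa}+O(\varepsilon^{2}).
\end{equation}
This is the repulsive one-node asymmetric state of Ref.~\cite{RSM}.

\subsection{Oscillatory instability}

The nearly empty well has levels $\pi^{2}$ and $4\pi^{2}$. Two condensate atoms can scatter into them resonantly when
\begin{equation}
\mu=5\pi^{2}/2,\qquad\lambda=3\pi^{2}/2.\label{Res}
\end{equation}

We first bound the function $f$ of the left well at this point. The modulus satisfies $4K^{2}(1+m)=5\pi^{2}/2$. The inequalities
\[
1+\frac{m}{4}+\frac{9m^{2}}{64}<\frac{2K}{\pi}<(1-m)^{-1/2}
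\]
give $1/4<m<2/3$. Since $m>1/4$, we have $\rho>\mu$. For the root $-\rho$, $w$ is therefore imaginary, $P<0$, and $Q>0$. This makes $p/w$ negative, so $C(-\rho)$ is finite and negative.

For the root $+\rho$, Eq.~(\ref{theta}) holds for all $\lambda>0$. With $\rho\ge2a$, $w_{+}\ge k(1+\sqrt{m})$, and $n<\sqrt{m}\,a$, it gives $\dot{\theta}_{+}<1/2k$. Since $m<2/3$, we have $k^{2}>3\pi^{2}/2$, and so $0<\theta_{+}<\pi\sqrt{6}/4<\pi$. In particular $W_{L}$ has no pole at the point (\ref{Res}). Using $\lambda w_{+}/2\rho\le\sqrt{\mu+\lambda}/2=\pi$, we find
\begin{equation}
f>\pi\cot\frac{\pi\sqrt{6}}{4}>-1.17,\qquad\text{while}\qquad\kappa\cot\kappa<-1.25\quad\text{at }\kappa=\pi\sqrt{5/2}.
\end{equation}
Consequently
\begin{equation}
\Lambda\equiv\frac{32a^{2}}{9\pi^{2}}\,(f-\kappa\cot\kappa)>0.\label{Lambda}
\end{equation}

Near the point (\ref{Res}) the matrix $Y=W_{R}^{-1}$ is analytic, and the matching conditions are equivalent to
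\begin{equation}
\det Z=0,\qquad Z=Y+(\gamma+W_{L})^{-1}=Y+\varepsilon-\varepsilon^{2}W_{L}+O(\varepsilon^{3}).
\end{equation}
We use the orthonormal components $(s\pm t)/\sqrt{2}$, labeled $u$ and $v$. The diagonal elements are
\begin{equation}
Z_{uu}=\frac{\tan\sqrt{\mu+\lambda}}{\sqrt{\mu+\lambda}}+\varepsilon+O(\varepsilon^{2}),\qquad Z_{vv}=\frac{\tan\sqrt{\mu-\lambda}}{\sqrt{\mu-\lambda}}+\varepsilon+O(\varepsilon^{2}).
\end{equation}
By the implicit function theorem they vanish together at a real point
\begin{equation}
\mu_{\gamma}=\frac{5\pi^{2}}{2}\left(1-\frac{2}{\gamma}\right)+O(\gamma^{-2}),\qquad\lambda_{\gamma}=\frac{3\pi^{2}}{2}\left(1-\frac{2}{\gamma}\right)+O(\gamma^{-2}).
\end{equation}

The off-diagonal element is $O(\varepsilon^{2})$. To find it, note that $Y$ is the value at $y=1$ of the Green's function of the right well with a Neumann condition at the barrier. First-order perturbation theory in the coupling $2\phi_{R}^{2}$ gives, at the point (\ref{Res}),
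\begin{equation}
Y_{uv}=\frac{1}{\pi^{2}}\int_{0}^{1}\phi_{R}^{2}\sin\pi y\,\sin2\pi y\,dy+O(\varepsilon^{4})=-\frac{8\varepsilon^{2}a^{2}}{9\pi^{4}}\,\kappa\cot\kappa+O(\varepsilon^{3}).
\end{equation}
At $\varepsilon=0$, Eq.~(\ref{W}) gives $(W_{L})_{uv}=(W_{ss}-W_{tt})/2=-8a^{2}f/9\pi^{4}$. Thus $Z_{uv}=\varepsilon^{2}\Lambda/4\pi^{2}+O(\varepsilon^{3})$.

Now set $\mu=\mu_{\gamma}+\varepsilon^{2}\Delta$ and $\lambda=\lambda_{\gamma}+\varepsilon^{2}\Omega$. Uniformly for bounded real $\Delta$ and bounded complex $\Omega$,
\begin{equation}
\varepsilon^{-4}\det Z\to\frac{\Delta+\Omega}{8\pi^{2}}\,\frac{\Delta-\Omega}{2\pi^{2}}-\frac{\Lambda^{2}}{16\pi^{4}}.
\end{equation}
By Hurwitz's theorem, \emph{for each $|\Delta|<\Lambda$ and all sufficiently large $\gamma$ the asymmetric state with $\mu=\mu_{\gamma}+\Delta/\gamma^{2}$ is unstable, with frequencies}
\begin{equation}
\lambda=\lambda_{\gamma}+\frac{\pm i\sqrt{\Lambda^{2}-\Delta^{2}}+o(1)}{\gamma^{2}}.\label{Window}
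\end{equation}
For fixed $|\Delta|>\Lambda$ these two frequencies are real. As $\gamma\to\infty$ the window lies at $\eta N=8K(K-E)$, where $4K^{2}(1+m)=5\pi^{2}/2$. This is $m\approx0.61$ and $\eta N\approx10.4$.

\section{Discussion}

The excitation spectrum of the box-$\delta$ condensate is given by the explicit determinant (\ref{Sec}). For the lowest antisymmetric state it decides stability in the whole $(\gamma,\eta N)$ plane. On the repulsive side the boundary is the bifurcation curve (\ref{gb}). On the attractive side it is the curve (\ref{gc}), which has a finite maximum and decays exponentially at strong attraction.

The conclusion of Ref.~\cite{RSM} that the asymmetric states are stable does not hold in general for repulsion. The instability (\ref{Window}) involves the second level of the nearly empty well. It is therefore absent from two-mode models, even though it occurs for strong barriers. Its width is of order $\gamma^{-2}$, which makes it easy to miss.

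We have not evaluated $\gamma_{*}$, nor shown that the unstable attractive interactions form a single interval. For the asymmetric state we have found one window, not the full diagram. All our statements concern linear stability, which need not imply nonlinear stability when a mode of negative norm is present \cite{KPS}.

\section{Appendix A: Identities for the local solutions}

We have $\phi''=(P-w^{2})\phi$, $P'=4\sigma\phi\phi'$, and $Q'=2w^{2}P'$. With Eq.~(\ref{PQ}) these give
\begin{equation}
\tfrac{1}{4}Q'^{2}=w^{2}(Q-\lambda^{2})(P^{2}-Q),\qquad\tfrac{1}{2}Q''=w^{2}(P^{2}-Q)+(Q-\lambda^{2})(P-w^{2}).\label{Qid}
\end{equation}
Let $c=i\lambda/w$ and $R=t'/t=(Q'/2-iw\lambda P)/Q$. Then
\begin{equation}
Q(R'+R^{2}+cR)=\tfrac{1}{2}Q''-\frac{Q'^{2}/4+w^{2}\lambda^{2}P^{2}}{Q}+\lambda^{2}P=Q(P-w^{2}).
\end{equation}
Since $P-w^{2}=2\sigma\phi^{2}-\mu$, this says that $L_{1}t=ct'=\lambda s$. Differentiating, and using $4\sigma\phi^{2}-c^{2}=Q/w^{2}$, we get
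\begin{equation}
L_{3}t'=ct''+4\sigma\phi(\phi t'-\phi't)=\left[c(P-w^{2})+QR/w^{2}-P'\right]t=-cw^{2}t,
\end{equation}
which is $L_{3}s=\lambda t$.

Next regard $\rho$ and $\lambda$ as functions of $w$. Then $\partial_{w}P=2w$, $\partial_{w}\lambda=2w\rho/\lambda$, and $\partial_{w}Q=4wP$, so
\begin{equation}
\lambda\,\partial_{w}\!\left(\frac{w\lambda P}{Q}\right)=\frac{\lambda^{2}P+2w^{2}\rho P+2w^{2}\lambda^{2}}{Q}-\frac{4w^{2}\lambda^{2}P^{2}}{Q^{2}}=P-(\ln Q)''.
\end{equation}
The last step uses Eq.~(\ref{Qid}). For the antisymmetric state $Q'=0$ at both ends, and integration over $y$ gives Eq.~(\ref{dp}).

Finally, suppose $\sin p=0$ with $w$ real and $Q>0$. An integration by parts gives the norm of $F_{\rho}$:
\begin{equation}
\int_{0}^{1}st\,dy=\frac{1}{w^{3}}\int_{0}^{1}\left(Q\Phi'\sin^{2}\Phi-\tfrac{1}{4}Q'\sin2\Phi\right)dy=\frac{1}{2w^{3}}\int_{0}^{1}Q\Phi'dy=\frac{\lambda(\rho+2\sigma n)}{2w^{2}}.\label{Norm}
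\end{equation}

\section{Appendix B: Details of the stability test}

We prove statements (a)--(c) of Sec.~\ref{sec:test}. For $\lambda\neq0$ put $z=\lambda^{2}$ and $\tau=t/\lambda$, so that $L_{1}\tau=s$ and $L_{3}s=z\tau$. Brackets denote the Hermitian product on $0<y<1$.

\emph{Statement (a).} Impose zero boundary values at both ends. The energy has a minimizer at fixed $n$, which can be taken positive. It is one of the solutions (\ref{Rep}) or (\ref{Att}), and these are determined by $n$, so it is $\phi$. Hence $L_{3}\ge0$ on functions orthogonal to $\phi$. Also $L_{1}\ge0$, with kernel spanned by $\phi$.

An odd mode has $s=L_{1}\tau$ nonzero and orthogonal to $\phi$. Therefore
\[
\langle s,L_{3}s\rangle=z\langle\tau,L_{1}\tau\rangle,\qquad\langle\tau,L_{1}\tau\rangle>0.
\]
It follows that $z$ is real and positive, and the norm $\lambda\langle\tau,L_{1}\tau\rangle$ is positive for $\lambda>0$.

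For the boundary values $X=(1,0)$, $\tau$ vanishes at both ends. Equation~(\ref{Green}) then gives $df/dz=-\langle\tau,L_{1}\tau\rangle<0$ for real $z\ne0$.

Near a pole $\lambda_{0}>0$, suppose the solution with real boundary values $X$ has a pole of order $l\ge1$. Its leading Laurent coefficient is an odd mode, which has positive norm. By Eq.~(\ref{Green}), $X\cdot WX$ has a pole of order $2l-1$ with a positive coefficient. But $WX$ has a pole of order at most $l$, so $l=1$. If the solution is regular, so is $X\cdot WX$. The pole of $W$ is thus simple, with a positive semidefinite residue.

\emph{Statement (b).} Now impose the even boundary conditions. The function $\phi$ is the lowest Dirichlet eigenfunction of $L_{1}$, with eigenvalue zero. By strict interlacing, $L_{1}$ has one negative even eigenvalue and the others are positive.

The function $\phi'$ solves $L_{3}\phi'=0$, satisfies Neumann conditions at both ends, and has one zero. So the second Neumann eigenvalue of $L_{3}$ is zero, and its second even eigenvalue is positive. Neither of the forms $\langle\tau,L_{1}\tau\rangle$ and $\langle s,L_{3}s\rangle$ can therefore be nonpositive on a two-dimensional space.

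For two modes with $z_{1}^{*}\neq z_{2}$, the symmetry of $L_{1}$ and $L_{3}$ gives
\begin{equation}
\langle\tau_{1},L_{1}\tau_{2}\rangle=\langle s_{1},L_{3}s_{2}\rangle=0.
\end{equation}
For a single mode, $\langle s,L_{3}s\rangle=z\langle\tau,L_{1}\tau\rangle$. Both forms thus vanish on a mode with nonreal $z$. Both are nonpositive on a mode with $\lambda>0$ and norm $\le0$. At least one is nonpositive on a mode with $z<0$.

Each coexistence excluded in (b) would give two modes, orthogonal for both forms, on which the same form is nonpositive. This is impossible.

\emph{Statement (c).} For attraction $L_{3}\le L_{1}$, so each operator is invertible and has exactly one negative even eigenvalue. The $H^{1}$ functions that vanish at the wall, with the form $\langle\tau,L_{1}\tau\rangle$, make up a Pontryagin space with one negative square. The operator $L_{1}^{-1}L_{3}^{-1}$ is bounded, injective, and self-adjoint on it.

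Pontryagin's theorem \cite{Bog} states that a bounded self-adjoint operator on such a space has an eigenvector on which the form is nonpositive. This gives an even mode with $z\neq0$ and $\langle\tau,L_{1}\tau\rangle\le0$. If $z$ were positive, the real or imaginary part of this mode would be a real mode with $\lambda>0$ and norm $\le0$. Under the hypothesis of (c), its frequency is therefore not real.

\end{document}
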